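\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Kernel-Free Learning in 0/1-Polyhedral Games:\\ The Price of Replacing Counting with Best Responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a game whose strategy sets are 0/1 polytopes with at most $e^k$ vertices in dimension $d$, kernelized learning dynamics have regret proportional to $k$, whatever the value of $d$. These dynamics must evaluate a weighted count of the vertices, which can be intractable even when best responses are easy. We determine, up to a factor $d^{\eps}$, the regret that self-play can guarantee from best responses alone: it is $\sqrt{dk}$. For the upper bound, we give uncoupled dynamics under which each of $m$ players has regret $O(m\sqrt{dk})$ at all horizons, in every polyhedral game, with polynomially many best-response calls per round. For the lower bound, we construct 0/1-polyhedral games with $O_\eps(\log d/\log k)$ players in which every algorithm needs $d^{-\eps}\sqrt{dk}$ rounds to find an approximate coarse correlated equilibrium. This holds for randomized, centralized algorithms that see exact gradients and make superpolynomially many best-response calls. When $k$ is polylogarithmic in $d$, kernels therefore reduce the number of rounds exponentially. An exponential separation holds already in two-player zero-sum games.
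\end{abstract}

\section{Introduction}

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
Dynamics & Access to the strategy set & Per-player regret\\
\toprule
KOMWU \citep{FLLK22} & kernel & $O(mk\log^4T)$\\
ECHO-OFTRL \citep{LFO26} & kernel & $O(m^{21}k^4)$\\
CAOH \citep{HL26} & kernel & $O(\sqrt m\,k)$\\
\midrule
\textbf{Perturbed optimism} (Theorem~\ref{thm:upper}) & best responses & $O(m\sqrt{dk})$\\
\textbf{Any dynamics} (Theorem~\ref{thm:lower}) & best responses & $\Omega(d^{-\eps}\sqrt{dk}/m)$\\
\bottomrule
\end{tabular}
\caption{Self-play regret in general-sum games with $m$ players, whose strategy sets are 0/1 polytopes with at most $e^k$ vertices in dimension at most $d$. The lower bound concerns the largest regret of any player at the horizon $T=\lfloor d^{-\eps}\sqrt{dk}\rfloor$. It holds for $k\ge(\ln d)^{O_\eps(1)}$, in games with $m=O_\eps(\log d/\log k)$ players.}
\label{tab}
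\end{table}

No-regret learners that face one another in a fixed game can do far better than learners that face an adversary. In normal-form games, a long line of work has brought the regret of each player down to a constant that depends only logarithmically on the number of actions \citep{SALS15,DFG21,LFO26,ALM26,SP26,HL26}.

Many games of interest have exponentially many pure strategies, which form the vertices of a 0/1 polytope. \citet{FLLK22} showed that optimistic multiplicative weights can be run on these vertices through the \emph{0/1-polyhedral kernel}, a weighted count of the vertices. Whenever the kernel is tractable, as it is in extensive-form games, guarantees for normal-form games carry over. The regret then depends on the logarithm $k$ of the number of vertices and not on the dimension $d$. The best current bound for 0/1-polyhedral games is also obtained in this way (Table~\ref{tab}).

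Counting is a strong requirement. For permutations, for example, the kernel is the permanent. The natural minimal requirement is that a player can compute a \emph{best response}, that is, maximize a linear function over its own strategy set. This raises the question of whether the kernel is a feature of one algorithm or a necessary resource. Can players who only compute best responses, polynomially many times per round, match the regret of kernelized dynamics? If not, how close can they get?

We show that they cannot match it, and that the best they can guarantee is the geometric mean of $k$ and $d$, up to a factor $d^\eps$.
\begin{itemize}[leftmargin=*]
\item In every polyhedral game, best responses suffice for uncoupled dynamics with regret $O(m\sqrt{dk})$ at all horizons (Theorem~\ref{thm:upper}).
\item There are 0/1-polyhedral games in which all dynamics based on best responses have linear regret during the first $d^{-\eps}\sqrt{dk}$ rounds (Theorem~\ref{thm:lower}). The number of players is constant when $k\ge d^{\Omega(1)}$, and is always $O_\eps(\log d)$. For polylogarithmic $k$, kernelized dynamics have polylogarithmic regret in the same games.
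\item There are two-player zero-sum games that kernelized dynamics solve to constant accuracy in $\mathrm{polylog}(d)$ rounds, and that require $d^{1/14}$ rounds with best responses (Theorem~\ref{thm:zs}). We do not determine the exact exponent for this class.
\end{itemize}
The lower bounds are unconditional statements about oracle access. Linear optimization can simulate separation and convex minimization with polynomial overhead \citep{GLS88}. So the bounds also apply to methods that use the polytope only through projections or regularized leaders with an explicit regularizer.

A lower bound against an adversary would not give these results, since self-play can beat such bounds. In self-play there is nobody to release information slowly. The game is fixed, the players may cooperate to probe it, and one exact gradient can expose every hidden direction in the payoffs. Our proof has three parts. We build a 0/1 polytope with few vertices, arranged in levels, such that best responses do not reveal the next level. We then define a bounded game in which the lowest player always gains by moving up. Finally, we add to the payoffs a Gaussian mask that is negligible on all strategy profiles, but that prevents exact gradients from revealing more than one level per round.

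\medskip\noindent\textbf{Related work}\quad
\citet{HK16} prove that, with optimization oracles, learning over $N$ experts and solving $N\times N$ zero-sum games take $\tilde\Omega(\sqrt N)$ time. That bound is below the linear dimension of the problem, so it does not restrict algorithms that run in time polynomial in $d$. \citet{HHSY22} give an oracle-efficient classifier with adversarial regret $\sqrt T\,(\mathrm{VC}\cdot|\mathcal X|)^{1/4}$ on a finite domain $\mathcal X$, in which the same geometric mean appears. Their algorithm-independent lower bound applies to running times that are sublinear in the domain size. Further oracle lower bounds against an adversary are given by \citet{AHR26} and \citet{WGKT26}. \citet{SV14} show that computing maximum-entropy distributions over vertices is equivalent to approximate counting, which concerns one family of iterates and not the attainable regret. For general convex games, \citet{FALLKS22} obtain regret logarithmic in $T$ and polynomial in $d$.

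Our dynamics follow the perturbed leader \citep{KV05}, analyzed by Gaussian smoothing \citep{ALST14,CH15}. Optimistic versions for zero-sum games are due to \citet{SN20}. Slowing down a player who does well is the idea of cautious optimism \citep{SPF25,HL26}. Pairing a slow base strategy with an optimistic correction of constant size is the idea behind the constant regret bound of \citet{SP26}. Our polytope hides a chain of directions behind decreasing margins, as in lower bounds for parallel optimization \citep{N94,BJLLS19}. It uses large-deviation estimates of the kind developed for random 0/1 polytopes \citep{DFM92,GH02}. Hiding a planted signal from adaptive linear measurements with Gaussian noise is familiar from lower bounds for PCA \citep{SER18}.

\section{Preliminaries}

\subsection{Polyhedral Games and Self-Play}

A \emph{polyhedral game} has $m$ players. Player $i$ has the strategy set $\Omega_i=\mathrm{conv}(V_i)\subseteq\R^{d_i}$, where $V_i$ is finite, and a utility $U_i:\prod_j\Omega_j\to[0,1]$ that is affine in each argument. We call it a \emph{$(d,k)$-game} if $d_i\le d$ and $2\le|V_i|\le e^k$ for all $i$. It is \emph{0/1-polyhedral} if $V_i\subseteq\{0,1\}^{d_i}$ for all $i$. In constructions we use coordinates $\pm1$, which is an affine change of variables.

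In round $t$ of self-play, each player picks $x_i^t\in\Omega_i$ and then observes the exact gradient $g_i^t=\nabla_{x_i}U_i(x^t)$. Its regret is
\[
\Reg_i^T=\max_{v\in V_i}\sum_{t=1}^T\ip{g_i^t}{v-x_i^t}.
\]
A distribution $\mu$ over profiles is an \emph{$\alpha$-coarse correlated equilibrium} ($\alpha$-CCE) if $\E_{x\sim\mu}[U_i(v,x_{-i})-U_i(x)]\le\alpha$ for all $i$ and $v\in V_i$. The uniform distribution on $x^1,\dots,x^T$ is a $(\max_i\Reg_i^T/T)$-CCE.

\subsection{Best-Response Access}

The oracle $\BR_i(\theta)$ returns the lexicographically largest maximizer of $\ip\theta v$ over $v\in V_i$. Players know $m$, $d$ and $k$, and use real arithmetic. In \emph{uncoupled dynamics}, each player uses only its own oracle and its own gradients.

Our lower bounds hold for a larger class. In each round, a \emph{centralized algorithm} makes adaptive calls to all the oracles, picks a profile of arbitrary real vectors, and sees all $m$ gradients there. After $T$ rounds it may make more oracle calls, and it then outputs a finitely supported distribution over profiles. It may be randomized, and we do not charge it for computation.

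\section{Perturbed Optimism in Polyhedral Convex Games}\label{sec:upper}

In this section we prove the upper bound. It does not need the vertices to be 0/1.

\begin{theorem}\label{thm:upper}
For every $\beta\in(0,1)$ there are uncoupled dynamics that use $\mathrm{poly}(d,t,\log(m/\beta))$ oracle calls and arithmetic operations per player in round $t$, and have the following property. In every $(d,k)$-game, with probability at least $1-\beta$,
\[
\Reg_i^T\le350\,m\sqrt{dk}\qquad\text{for all players $i$ and all $T\ge1$.}
\]
\end{theorem}

\subsection{A Smooth Potential from Best Responses}

Fix a player and drop its index. The affine hull of $V$ can be found with $O(d^2)$ oracle calls, so we assume that $\Omega$ is full-dimensional. Let $h(\theta)=\max_{v\in V}\ip\theta v$. We use the norm $\|g\|=h(g)+h(-g)$, which is the range of $\ip g\cdot$ on $\Omega$, and its dual norm $\|\cdot\|_*$.

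If two distributions on $V$ are at total variation distance $\delta$, then their means are at distance at most $\delta$ in $\|\cdot\|_*$. Since utilities lie in $[0,1]$, changing the opponents' strategies one at a time gives
\begin{equation}\label{eq:lip}
\|g_i^t\|\le1,\qquad\|g_i^{t+1}-g_i^t\|\le2\sum_{j\ne i}\|x_j^{t+1}-x_j^t\|_*,
\end{equation}
where each vector is measured in its owner's norm. Put $R=6\sqrt{dk}$. The following variant of ellipsoidal rounding is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:round}
With $\mathrm{poly}(d,\log(1/\beta))$ oracle calls and operations one can compute a matrix $C\succ0$ such that $g^\top Cg\le\|g\|^2$ for all $g$, and such that, with probability at least $1-\beta$, the vector $Z\sim\cN(0,C^{-1})$ satisfies $\E\,h(Z)\le R$.
\end{lemma}

Define $\Phi(p)=\E\,h(p+Z)$, so that $\nabla\Phi(p)=\E\,\BR(p+Z)\in\Omega$. The next lemma says that $\Phi$ is smooth, and that its curvature at one point controls the motion of $\nabla\Phi$ at all nearby points.

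\begin{lemma}\label{lem:hess}
For all $p,p',g$,
\[
\|\nabla\Phi(p+g)-\nabla\Phi(p)\|_*\le\tfrac12\|g\|,\qquad
\|\nabla^2\Phi(p)g\|_*^2\le\tfrac12e^{\|p-p'\|^2}\,g^\top\nabla^2\Phi(p')g .
\]
\end{lemma}
\begin{proof}
The laws of $p+g+Z$ and $p+Z$ are at total variation distance at most $\frac12(g^\top Cg)^{1/2}$. This gives the first claim, and hence $l^\top\nabla^2\Phi\,l\le\frac12\|l\|^2$ everywhere.

The distributional Hessian of the convex function $h$ is a measure $\mathsf H$ with positive semidefinite values, and $\nabla^2\Phi(p)=\int\pi(w-p)\,\mathsf H(dw)$, where $\pi$ is the density of $Z$. With $p''=2p-p'$,
\[
\pi(w-p)^2=e^{(p-p')^\top C(p-p')}\,\pi(w-p')\,\pi(w-p'').
\]
The Cauchy--Schwarz inequality now gives
\[
\big(l^\top\nabla^2\Phi(p)g\big)^2\le e^{\|p-p'\|^2}\,\big(g^\top\nabla^2\Phi(p')g\big)\big(l^\top\nabla^2\Phi(p'')l\big).
\]
Take the supremum over $\|l\|\le1$.
\end{proof}

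\subsection{The Dynamics and Their Regret}

Let $\eta=1/(4m)$, $\theta^1=g^0=0$ and $\tau^1=2/\eta$. In round $t$, with $p^t=\theta^t/\tau^t$, the player does the following.
\begin{enumerate}[leftmargin=*]
\item It plays a point $x^t\in\Omega$ with $\|x^t-y^t\|_*\le t^{-2}$, where $y^t=\nabla\Phi(p^t+\eta g^{t-1})$, and observes $g^t$.
\item It computes a number $\tilde\gamma^t\in[\gamma^t,\gamma^t+t^{-2}]\cap[0,\eta/2]$, where
\[
\gamma^t=\ip{g^t}{\nabla\Phi(p^t+\eta g^t)-\nabla\Phi(p^t+g^t/\tau^t)}.
\]
\item It sets $\theta^{t+1}=\theta^t+g^t$ and $\tau^{t+1}=\tau^t+\tilde\gamma^t/(2R)$.
\end{enumerate}
Here $\gamma^t\in[0,\eta/2]$ by convexity and Lemma~\ref{lem:hess}. It is the amount that a perfect prediction would have gained, and the player spends half of it on raising the temperature $\tau$. Steps 1 and 2 are carried out by averaging sampled best responses. Polynomially many samples make all these steps succeed with probability $1-\beta/2$ (Appendix~\ref{app}).

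\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:round} with failure probability $\beta/(2m)$, and assume that all estimates succeed. Write $e^t=g^t-g^{t-1}$. The number $\gamma^t$ is the integral of $(g^t)^\top\nabla^2\Phi(p^t+sg^t)g^t$ over $s\in[1/\tau^t,\eta]$, an interval of length at least $\eta/2$. So the integrand is at most $2\gamma^t/\eta$ at some $s$. Since $e^{9\eta^2}\le2$, Lemma~\ref{lem:hess} gives
\begin{equation}\label{eq:local}
\|\nabla^2\Phi(p)g^t\|_*\le\sqrt{2\gamma^t/\eta}\qquad\text{whenever }\|p-p^t\|\le2\eta .
\end{equation}

\emph{Regret.} By \eqref{eq:local},
\[
\ip{g^t}{\nabla\Phi(p^t+\eta g^t)-y^t}\le\|e^t\|\sqrt{2\eta\gamma^t}\le\gamma^t/2+\eta\|e^t\|^2 .
\]
Let $\Psi(\theta,\tau)=\tau\Phi(\theta/\tau)=\E\,h(\theta+\tau Z)\ge h(\theta)$. Convexity of $\Psi$ in $\theta$ and subadditivity of $h$ give
\begin{align*}
\Psi(\theta^{t+1},\tau^{t+1})-\Psi(\theta^t,\tau^t)
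&\le\ip{g^t}{\nabla\Phi(p^t+g^t/\tau^t)}+R(\tau^{t+1}-\tau^t)\\
&\le\ip{g^t}{y^t}-\gamma^t/2+\eta\|e^t\|^2+\tilde\gamma^t/2\\
&\le\ip{g^t}{x^t}+\eta\|e^t\|^2+\tfrac32t^{-2}.
\end{align*}
Summing over $t$, and writing $E_i=\sum_{t\le T}\|e_i^t\|^2$, we get
\begin{equation}\label{eq:reg}
\Reg_i^T\le2R/\eta+\eta E_i+3 .
\end{equation}

\emph{Movement.} We pass from $y^t$ to $y^{t+1}$ in three steps. Replacing $\eta g^{t-1}$ by $\eta g^t$ moves $\nabla\Phi$ by at most $\eta\|e^t\|/2$. Adding $g^t/\tau^t$ moves it by at most $\sqrt{2\gamma^t/\eta}/\tau^t$, by \eqref{eq:local}. It remains to change $\tau$ from $\tau^t$ to $\tau^{t+1}$ in
\[
\nabla\Phi(\theta^{t+1}/\tau+\eta g^t)=\E\,\BR\big(\theta^{t+1}+\tau(\eta g^t+Z)\big).
\]
The laws of $\tau(\eta g^t+Z)$ have Fisher information at most $(2d+1)/\tau^2$ in the parameter $\tau$. The total variation distance between the two laws is therefore at most
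\[
\sqrt d\,\frac{\tau^{t+1}-\tau^t}{\tau^t}\le\frac{\tilde\gamma^t}{2\tau^t}\le\frac{\sqrt{\tilde\gamma^t/\eta}}{2\tau^t}.
\]
Altogether, $\|x^{t+1}-x^t\|_*\le\frac\eta2\|e^t\|+2\sqrt{\tilde\gamma^t/\eta}/\tau^t+2t^{-2}$. Since $\tau^{t+1}\le2\tau^t$,
\[
\sum_t\frac{4\tilde\gamma^t}{\eta(\tau^t)^2}=\frac{8R}\eta\sum_t\frac{\tau^{t+1}-\tau^t}{(\tau^t)^2}\le\frac{16R}{\eta\tau^1}=8R .
\]
Hence $\sum_{t<T}\|x_i^{t+1}-x_i^t\|_*^2\le\frac34\eta^2E_i+37R$ for every player.

Let $E=\max_iE_i$. By \eqref{eq:lip}, $E\le1+4m^2(\frac34\eta^2E+37R)$, so $E\le184m^2R$. Now \eqref{eq:reg} gives $\Reg_i^T\le57mR\le350m\sqrt{dk}$.
\end{proof}

\section{Shielded 0/1 Polytopes}\label{sec:poly}

We now construct the strategy sets for the lower bounds. Their vertices are arranged in levels $1,\dots,n$. Each level comes with a set of random vertices, called a shield, that wins almost every best-response query against the later levels. A shield can only protect a much smaller set, so shields at a single scale give few levels. We therefore nest the construction inside small hidden sets of coordinates. Each nesting multiplies the number of levels by $L$ and the dimension by about $L^2$. This is the source of the exponent $1/2$.

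Throughout, $d$ is sufficiently large. The parameters are positive integers $L,H,D,q$. Put
\[
b=256L,\qquad\Lambda=8L\lceil\ln d\rceil,\qquad P=32L\Lambda,\qquad n=qL^D,\qquad\delta=\sqrt{10P/H}.
\]
We require $L\ge\ln d$, $H\ge b$ and $qHP^D\le d$. In particular, $D\le\ln d$.

\paragraph{Trees.} A \emph{tree of height $h$} on a set $X$ of $HP^h$ coordinates produces a random set $V\subseteq\{\pm1\}^X$ and a \emph{final vertex} $z\in V$. If $h=0$, then $z$ is uniform and $V=\{z\}$. If $h\ge1$, we proceed as follows.
\begin{enumerate}[leftmargin=*]
\item Choose uniformly random disjoint sets $X_1,\dots,X_L\subseteq X$, each of size $|X|/P$. Build on them independent trees $(V_i,z_i)$ of height $h-1$.
\item Let $Y_i=X\setminus(X_1\cup\dots\cup X_i)$. Let the shield $\cS_i$ consist of $\lceil e^{(L-i)b}\rceil$ independent uniform points of $\{\pm1\}^{Y_i}$.
\item Let $W_i=\{z_1\}\times\dots\times\{z_{i-1}\}\times V_i\times\cS_i$ and $V=\bigcup_iW_i$. Let $z=(z_1,\dots,z_L,c)$, where $\cS_L=\{c\}$.
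\end{enumerate}
We count vertices with multiplicity. By induction, $\ln|V|\le hLb\le P$ for $h\le D$, and each vertex is uniform on $\{\pm1\}^X$ conditionally on all the coordinate sets.

\paragraph{The polytope.} Take $q$ independent trees $(V_i,z_i)$ of height $D$ on fixed disjoint sets of coordinates. For each tree, draw a \emph{top shield} $\cS_i^*$ of $\lceil e^{P+b}\rceil$ uniform points on its coordinates. Let
\[
V=\bigcup_{i=1}^q\ \{z_1\}\times\dots\times\{z_{i-1}\}\times V_i\times\cS_{i+1}^*\times\dots\times\cS_q^*,\qquad z=(z_1,\dots,z_q).
\]
The forest has at most $d$ nodes. Write $X_\alpha$ for the coordinate set of node $\alpha$, and number the leaves $1,\dots,n$ from left to right. A vertex selects a tree and then one child at each node, so it selects a leaf. This leaf is its \emph{level} $\lev(v)$. Let $V^{(t)}$ be the set of vertices of level at most $t$.

For a leaf $s$, let $u_s$ equal $z/H$ on the $H$ coordinates of that leaf and $0$ elsewhere, and let $a_s(x)=\ip{u_s}x$.

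The $\sigma$-field $\cF_t$ records what is known at stage $t$. It is generated by the top shields, all trees before the one that contains leaf $t$, the vector $u_t$, and the following data at each node on the path to leaf $t$. If the path continues to child $i$, the data are $X_1,\dots,X_i$, the shields $\cS_1,\dots,\cS_i$, and the entire subtrees $1,\dots,i-1$. The fields $\cF_t$ increase with $t$. A node is \emph{open} at stage $t$ if it is a root or has a leaf $s\le t$ in its subtree.

\begin{proposition}\label{prop:poly}
The construction has the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\ln|V|\le3qP$. The set $V^{(t)}$, the vectors $u_1,\dots,u_t$ and the coordinate sets of open nodes are $\cF_t$-measurable.
\item With probability at least $1-e^{-P}$, every $v\in V$ has $a_s(v)=1$ for $s\le\lev(v)$ and $|a_s(v)|\le\delta$ for $s>\lev(v)$.
\item If $\theta$ is a function of $\cF_t$ and of randomness independent of the construction, then $\Pr[\BR(\theta)\notin V^{(t)}]\le e^{-b/4}$.
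\item Let $\alpha$ be a node that is not open at stage $t$, and let $\beta$ be its deepest open ancestor. Given $\cF_t$, the set $X_\alpha$ is a uniform subset of a known set $Y\subseteq X_\beta$ with $|Y|\ge(1-L/P)|X_\beta|$. Given also all coordinate sets, the signs of $u_{t+1},\dots,u_n$ are independent and uniform.
\end{enumerate}
\end{proposition}

The main step is (c), which must hold for queries of every shape, from dense vectors to those that fix a few coordinates. Appendix~\ref{app} gives the proof.

\section{Self-Play on Shielded Polytopes}

Give each player an independent copy of the polytope of Section~\ref{sec:poly}, with the same parameters. We write $u_{i,s}$, $a_{i,s}$ and $z_i$ for the objects of player $i$. From now on $\cF_t$ denotes the joint stage-$t$ field of all players. We first give a condition under which exact gradients reveal only one level per round. We then construct two games that satisfy it.

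\subsection{Masking the Gradients}

Suppose that the utilities are described by a vector $\Theta$ in a Euclidean space. Suppose that each coordinate of each gradient is a \emph{measurement} $\ip w\Theta$, where $w$ is determined by the profile. Conditionally on the polytopes, let $\Theta\sim\cN(S,\Sigma)$. We call the mean $S$ the \emph{signal} and $\Theta-S$ the \emph{mask}. Both $S$ and $\Sigma$ may depend on the polytopes.

We say that the game is \emph{$\xi$-masked} if, for every $1\le t<n$, there are an $\cF_{t+1}$-measurable vector $S_t$ and an $\cF_t$-measurable matrix $\Sigma_t$ with $0\prec\Sigma_t\preceq\Sigma$, such that
\begin{equation}\label{eq:masked}
\E[M_t\mid\cF_t]\preceq\xi\,\Sigma_t,\qquad\text{where }M_t=(S-S_t)(S-S_t)^\top+\Sigma-\Sigma_t .
\end{equation}

\begin{lemma}\label{lem:mask}
Run a centralized algorithm on a $\xi$-masked game for $T\le n-2$ rounds, with at most $e^L$ oracle calls. Except with probability $2n(mdn\xi)^{1/3}+e^{-L}+mH^{-1/4}$, its output $\mu$ satisfies
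\begin{equation}\label{eq:low}
\E_{x\sim\mu}|a_{i,n}(x_i)|\le H^{-1/4}\qquad\text{for all }i .
\end{equation}
\end{lemma}
\begin{proof}
We may assume that, whatever answers it receives, the algorithm respects its budget and outputs profiles in the cube. It makes at most $J=mdn$ measurements. Put $\zeta=(J\xi)^{1/3}$. We treat the final oracle calls and the output as round $T+1$.

For a subspace $\mathcal W$, define its \emph{exposure} $\mathrm{ex}_t(\mathcal W)=\sum_jw_j^\top M_tw_j$, where $(w_j)$ is a basis of $\mathcal W$ that is orthonormal for the inner product given by $\Sigma_t$. The exposure does not depend on the basis, and it increases with $\mathcal W$. Let $\mathcal W_t$ be the span of the measurement vectors of rounds $1,\dots,t$. Let $\cE_t$ be the event that
\begin{enumerate}[label=(\roman*)]
\item every oracle query of rounds $1,\dots,t$ has its true best response in the set $V^{(t)}$ of the corresponding player, and
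\item $\mathrm{ex}_t(\mathcal W_t)\le\zeta^2$.
\end{enumerate}
Let $\cE_0$ be the sure event.

Fix $0\le t\le T$. In the \emph{reference run}, the oracles maximize over $V^{(t+1)}$, and measurements are answered from a vector $\Theta_t\sim\cN(S_t,\Sigma_t)$. This run ends when the algorithm has chosen its measurements for round $t+1$, or its output if $t=T$. It is a function of $\cF_{t+1}$ and of independent randomness. By Proposition~\ref{prop:poly}(c), it violates part (i) of $\cE_{t+1}$ with probability at most $e^{L-b/4}$. By \eqref{eq:masked}, it has $\E\,\mathrm{ex}_{t+1}(\mathcal W_{t+1})\le J\xi$. Markov's inequality therefore gives
\[
\Pr\nolimits_{\mathrm{ref}}[\neg\cE_{t+1}]\le e^{L-b/4}+\zeta .
\]

We now compare this run with the real run up to the same point, conditionally on the polytopes. Stop both runs just before answering any query of rounds $1,\dots,t$ that violates $\cE_t$, or any oracle query of round $t+1$ whose true best response is outside $V^{(t+1)}$. Until then, the true and the truncated oracles agree. For $t=0$ no measurement is answered, and the stopped runs coincide.

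For $t\ge1$, write the real vector as $\Theta=\Theta_t+\Delta$, with $\Delta\sim\cN(S-S_t,\Sigma-\Sigma_t)$ independent of $\Theta_t$. Orthonormalize the successive measurement vectors with respect to $\Sigma_t$, dropping dependent ones, to get $w_1,w_2,\dots$. Given $\Delta$ and the past, the answer to $w_j$ is Gaussian with variance $1$. Its mean is $\ip{w_j}{S_t}$ in the reference run and $\ip{w_j}{S_t+\Delta}$ in the real run. The reference run is independent of $\Delta$. By the chain rule and the stopping rule, the relative entropy of the stopped reference run with respect to the stopped real run is at most
\[
\tfrac12\,\E_{\mathrm{ref}}\sum_j\ip{w_j}\Delta^2=\tfrac12\,\E_{\mathrm{ref}}\sum_jw_j^\top M_tw_j\le\zeta^2/2 .
\]
By Pinsker's inequality, the stopped runs are within $\zeta/2$ in total variation.

The event $\cE_t\setminus\cE_{t+1}$ is determined by the polytopes and the stopped run. Its real probability is therefore at most $e^{L-b/4}+3\zeta/2$. Summing over $t$, all of $\cE_1,\dots,\cE_{T+1}$ hold in the real run except with probability $e^{-L}+3n\zeta/2$.

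On that event the run is not stopped in the comparison for $t=T$. So it remains to bound the probability that \eqref{eq:low} fails in the reference run for $t=T$, and to add $\zeta/2$. In that run, $\mu$ is a function of $\cF_{n-1}$ and of independent randomness. Proposition~\ref{prop:poly}(d) gives $\E\,\E_\mu|a_{i,n}(x_i)|\le H^{-1/2}$, and Markov's inequality completes the proof.
\end{proof}

We will use \eqref{eq:low} in the following form. Write each $x_i\in\Omega_i$ as a mixture of vertices, draw $x\sim\mu$, and draw the vertices $v_i$ independently from these mixtures. This changes neither the expected utilities nor the expected utilities of deviations. On the event in Proposition~\ref{prop:poly}(b), we have $a_{i,n}(v_i)\ge\one[\lev(v_i)=n]-\delta$. Hence \eqref{eq:low} implies
\begin{equation}\label{eq:top}
\Pr[\lev(v_i)=n]\le H^{-1/4}+\delta\qquad\text{for all }i .
\end{equation}

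\subsection{A Matching Lower Bound for General-Sum Games}

\begin{theorem}\label{thm:lower}
Fix $\eps\in(0,1)$. Let $d$ be sufficiently large, and let $(\ln d)^{128/\eps^2}\le k\le d$. There is an $m=O(\eps^{-4}\ln d/\ln k)$ with the following property. Consider any centralized algorithm that runs for $T\le d^{-\eps}\sqrt{dk}$ rounds and makes at most $\exp(k^{\eps/20})$ oracle calls. There is an $m$-player 0/1-polyhedral $(d,k)$-game in which, with probability at least $0.9$, its output is not a $\frac1{3m}$-CCE. In particular, any dynamics within this budget have $\max_i\Reg_i^T>T/(3m)$ with probability at least $0.9$ in some such game.
\end{theorem}

The game rewards a player for being above the others. Two obstacles shape its definition. First, a hidden direction must have a very small effect on gradients. For this reason we multiply the level indicators of a whole team of players. Second, each indicator has an error of size $\delta$, and the sum of $n$ such errors could make the payoffs unbounded. For this reason we compare levels through dyadic intervals, so that only logarithmically many terms are sensitive to the errors.

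\begin{proof}
In this proof, constants in $O(\cdot)$ may depend on $\eps$, except in the count of players.

\emph{Step 1: parameters.} Let $L=\lfloor k^{\eps/16}\rfloor$, $H=\lceil d^{\eps/4}\rceil$ and $q=\lceil k/(6PH)\rceil$. Let $D$ be the largest integer with $qHP^D\le d$. The lower bound on $k$ gives $P\le L^{2+\eps/4}\le k^{3\eps/16}$. It follows that $D\ge1$, $3qP\le k$ and $\delta\le d^{-\eps/40}$, and that the requirements of Section~\ref{sec:poly} hold. By the maximality of $D$,
\[
n=qL^D\ge q\Big(\frac d{qHP}\Big)^{1/(2+\eps/4)}\ge d^{-\eps/16}\sqrt{\frac{dq}{HP}}\ge\tfrac15d^{-\eps/2}\sqrt{dk}.
\]
So $T\le n-2$, and the number of oracle calls is at most $e^L$. Set
\[
K=\lceil100/\eps\rceil,\qquad r=\big\lceil\tfrac4\eps\big(14+8K(D+1)\big)\big\rceil .
\]
There are $m=(K+1)r$ players, divided into $K+1$ teams of size $r$. Since $D\le\ln d/\ln P$, we have $m=O(\eps^{-4}\ln d/\ln k)$.

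\emph{Step 2: the signal.} For a team $G$, let $A_{G,s}=\prod_{j\in G}a_{j,s}(x_j)$ for $1\le s\le n$. Put $A_{G,0}=1$, and put $A_{G,s}=a_{j,s}=0$ for $s>n$. At a profile of vertices, let $\ell_G$ be the lowest level in team $G$. On the event in Proposition~\ref{prop:poly}(b), which we assume for all players in this step,
\begin{equation}\label{eq:team}
\big|A_{G,s}-\one[s\le\ell_G]\big|\le\delta\qquad\text{for all }s\ge0 .
\end{equation}

Fix a player $i$. Below, $G$ ranges over the $K$ teams that do not contain $i$. Let $h$ be the least integer with $2^h>n$, and consider the dyadic intervals of $\{0,\dots,2^h-1\}$. There are at most $4n$ of them. For $I=\{s,\dots,s'-1\}$, let $R_I=\prod_G(A_{G,s}-A_{G,s'})$. If $I=\{s\}$, let $p_I=R_I$ and $c(I)=s+1$. If $I$ has left half $I'$ and right half $I''$, let $p_I=R_I-R_{I'}-R_{I''}$ and $c(I)=\min I''$. The signal for player $i$ is the multi-affine function
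\[
f_i(x)=\sum_Ip_I\cdot a_{i,c(I)}(x_i).
\]

Suppose that we replace each $A_{G,s}$ by $\one[s\le\ell_G]$. Then $p_I$ becomes the indicator that $I$ is the smallest dyadic interval containing all $K$ team levels. Let $\varphi_i$ be the value of $c(I)$ for that interval. It satisfies
\begin{equation}\label{eq:phi}
\min_G\ell_G<\varphi_i\le\max_G\ell_G+1 .
\end{equation}
We bound the error of this replacement using \eqref{eq:team}. At most $K(h+1)$ intervals contain a team level, and for each of them $p_I$ changes by at most $3((1+2\delta)^K-1)$. Every other interval has $|p_I|\le3(2\delta)^K$, and $n(2\delta)^K=O(\delta)$ by the choice of $K$. So, at every profile of vertices,
\begin{equation}\label{eq:approx}
f_i(v)=\one[\lev(v_i)\ge\varphi_i]+O(\delta\ln d).
\end{equation}

\emph{Step 3: the mask.} Represent team $G$ by the vector $y_G=(1,\bigotimes_{j\in G}x_j)$. Put $\bar u_{G,0}=(1,0)$ and $\bar u_{G,s}=(0,\bigotimes_{j\in G}u_{j,s})$, so that $A_{G,s}=\ip{\bar u_{G,s}}{y_G}$. Expanding the products gives $f_i(x)=\ip{S^i}{x_i\otimes\bigotimes_Gy_G}$, where $S^i$ is a sum of \emph{monomials}
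\[
\pm\,u_{i,c}\otimes\bigotimes_G\bar u_{G,s_G}.
\]
All players together have at most $12mn2^K\le d^2$ monomials.

For a node $\alpha$ of the forest, let $Q_{G,\alpha}=\bigotimes_{j\in G}\big(\Pi_{j,\alpha}/|X_\alpha|\big)$, where $\Pi_{j,\alpha}$ projects onto the coordinates of $\alpha$ in the polytope of player $j$. We extend $Q_{G,\alpha}$ by zero on the constant coordinate. Give the roots depth $1$, put $\rho=d^{-8}$, and define
\[
\Sigma_G=\bar u_{G,0}\bar u_{G,0}^\top+d^{-r}\mathrm{Id}+\sum_\alpha\rho^{\mathrm{depth}(\alpha)}Q_{G,\alpha}.
\]
Conditionally on the polytopes, draw independently for each player
\[
\Theta^i\sim\cN\Big(S^i,\ d^{-3}\mathrm{Id}\otimes\bigotimes_G\Sigma_G\Big),\qquad\text{and let}\qquad
\hat U_i(x)=\Big\langle\Theta^i,\ x_i\otimes\bigotimes_Gy_G\Big\rangle .
\]
At a profile of vertices, $y_G^\top\Sigma_Gy_G\le3$, so $\hat U_i-f_i$ has variance at most $3^Kd^{-2}$. There are at most $e^{mk}$ such profiles. Hence, with probability $1-o(1)$, we have $|\hat U_i-f_i|=O(\sqrt{m/d})$ at all of them and for all $i$. Together with \eqref{eq:approx}, this shows that $U_i=(\hat U_i+\frac12)/2$ takes values in $[0,1]$. These are the utilities of the game.

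\emph{Step 4: the game is $O(d^{-7})$-masked.} Let $\Theta=(\Theta^1,\dots,\Theta^m)$. Define $\Sigma_{G,t}$ like $\Sigma_G$, but sum only over the nodes that are open at stage $t$. Define $\Sigma_t$ from these matrices as $\Sigma$ is defined from the $\Sigma_G$. Then $\Sigma_t$ is $\cF_t$-measurable, and $0\prec\Sigma_t\preceq\Sigma$.

Let $S_t$ be the sum of the monomials whose team indices $s_G$ are all at most $t$. We claim that $S_t$ involves only vectors $u_{i,c}$ with $c\le t+1$. Indeed, suppose that $c(I)\ge t+2$. By \eqref{eq:phi}, the indicator version of $p_I$ vanishes at all levels $(\ell_G)\in\{0,\dots,t\}^K$. The functions $\prod_G\one[s_G\le\ell_G]$ with all $s_G\le t$ are linearly independent on this set, and those with some $s_G>t$ vanish on it. So the terms of $p_I$ with all $s_G\le t$ cancel. This proves the claim, and shows that $S_t$ is $\cF_{t+1}$-measurable.

Let $\alpha$ be a node that is not open, with deepest open ancestor $\beta$. By Proposition~\ref{prop:poly}(d) and the independence of the players,
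\begin{equation}\label{eq:Q}
\E[Q_{G,\alpha}\mid\cF_t]\preceq(1-L/P)^{-r}Q_{G,\beta}\preceq2Q_{G,\beta},
\end{equation}
where we used $r\le L$. There are at most $d$ nodes, so $\E[\Sigma_G\mid\cF_t]\preceq(1+2d\rho)\Sigma_{G,t}$. Different teams are independent, and tensor products of positive semidefinite matrices preserve the order $\preceq$. Therefore
\[
\E[\Sigma-\Sigma_t\mid\cF_t]\preceq\big((1+2d^{-7})^K-1\big)\Sigma_t=O(d^{-7})\,\Sigma_t .
\]

We turn to the signal. For a leaf $s\le t$ we have $\bar u_{G,s}\bar u_{G,s}^\top\preceq Q_{G,s}\preceq\rho^{-D-1}\Sigma_{G,t}$, and the final bound also holds for $s=0$. For a leaf $s>t$, averaging over the signs turns $\bar u_{G,s}\bar u_{G,s}^\top$ into $H^{-r}Q_{G,s}$. So \eqref{eq:Q} gives
\[
\E[\bar u_{G,s}\bar u_{G,s}^\top\mid\cF_t]\preceq2H^{-r}\rho^{-D-1}\Sigma_{G,t}.
\]
Also, $u_{i,c}u_{i,c}^\top\preceq\mathrm{Id}$. Every monomial of $S-S_t$ has a team index greater than $t$, so its conditional second moment is at most $d^3(2\rho^{-D-1})^KH^{-r}\Sigma_t$. By the Cauchy--Schwarz inequality over at most $d^2$ monomials,
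\[
\E[(S-S_t)(S-S_t)^\top\mid\cF_t]\preceq2^Kd^{7+8K(D+1)}H^{-r}\,\Sigma_t\preceq2^Kd^{-7}\,\Sigma_t ,
\]
by the choice of $r$. This proves \eqref{eq:masked} with $\xi=O(d^{-7})$.

\emph{Step 5: a profitable deviation.} Since $n\le d$ and $m=O(\ln d)$, the failure probability in Lemma~\ref{lem:mask} is $o(1)$. So, with probability $1-o(1)$, the game is valid and both \eqref{eq:top} and \eqref{eq:approx} hold.

Consider a profile of vertices in which no player has level $n$. By \eqref{eq:phi}, we have $\varphi_i\le n$ for all $i$. The threshold $\varphi_i$ does not depend on $v_i$, so a player who deviates to its final vertex $z_i$ makes the indicator in \eqref{eq:approx} equal to $1$. A player of lowest level has $\lev(v_i)\le\min_G\ell_G<\varphi_i$, so its indicator is $0$. At such a profile, the gains in $\hat U_i$ from these $m$ deviations sum to at least $1-o(1)$.

By \eqref{eq:top}, the remaining profiles have probability $d^{-\Omega(1)}$, and their contribution to the sum is $o(1)$. Hence some player gains at least $(1-o(1))/(2m)>1/(3m)$ in $U_i$ by deviating from $\mu$. Averaging over the random game gives a fixed valid game in which this happens with probability at least $0.9$.
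\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together show that the best horizon-independent regret bound, and the number of rounds needed to reach a $\frac1{3m}$-CCE, are both $\sqrt{dk}$ up to factors $d^{\eps}\,\mathrm{poly}(m)$. In the same games, the kernelized dynamics of \citet{HL26} have regret $O(\sqrt m\,k)$.

\subsection{Two-Player Zero-Sum Games}

For a zero-sum game in which the first player maximizes $U$, the \emph{duality gap} of $(\bar x,\bar y)$ is $\max_xU(x,\bar y)-\min_yU(\bar x,y)$. KOMWU reaches gap $\alpha$ in $O(k/\alpha)$ rounds \citep{FLLK22}.

\begin{theorem}\label{thm:zs}
Let $d$ be sufficiently large and $k=(\ln d)^{42}$. Consider any centralized algorithm that runs for at most $d^{1/14}$ rounds, makes at most $\exp((\ln d)^{20})$ oracle calls, and outputs a pair of strategies. There is a two-player zero-sum 0/1-polyhedral $(d,k)$-game in which, with probability at least $0.9$, the duality gap of this pair is at least $1/2$.
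\end{theorem}
\begin{proof}
Take $L=\lceil(\ln d)^{20}\rceil$, $H=\lceil d^{0.84}\rceil$ and $q=1$, and let $D$ be the largest integer with $HP^D\le d$. Then $L^2\le P\le L^{2.1}$, $3P\le k$ and $d^{0.075}\le n\le d^{0.08}$. Let
\[
S=\sum_{s=1}^{n-1}\big(u_{1,s+1}u_{2,s}^\top-u_{1,s}u_{2,s+1}^\top\big),\qquad\Theta\sim\cN(S,\sigma^2\mathrm{Id}),\qquad\sigma=\frac1{dP}.
\]
If $a_{1,s}$ and $a_{2,s}$ were the exact indicators of levels $\ell$ and $\ell'$, then $x^\top Sy$ would equal $\min(\ell-1,\ell')-\min(\ell,\ell'-1)=\mathrm{sign}(\ell-\ell')$. By Proposition~\ref{prop:poly}(b), the error at any pair of vertices is $O(n\delta)=o(1)$. The mask has standard deviation at most $1/P$ at each of at most $e^{6P}$ pairs. So, with probability $1-o(1)$,
\[
v^\top\Theta v'=\mathrm{sign}\big(\lev(v)-\lev(v')\big)+o(1)\qquad\text{for all pairs of vertices.}
\]
We take $U(x,y)=\frac12+\frac13x^\top\Theta y$, and give the second player the utility $1-U$.

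Let $S_t$ be the sum of the terms of $S$ with $s\le t$, and let $\Sigma_t=\Sigma=\sigma^2\mathrm{Id}$. Condition on $\cF_t$ and on all coordinate sets. By Proposition~\ref{prop:poly}(d), the nonzero entries of $S-S_t$ are then centered, pairwise uncorrelated, and equal to $\pm H^{-2}$. So the game is $\xi$-masked with $\xi=d^2P^2/H^4$. Since $dn^4\xi\le P^2d^{-0.04}$, the failure probability in Lemma~\ref{lem:mask} is $o(1)$.

By \eqref{eq:top}, both output strategies put weight $o(1)$ on level $n$. Hence $z_1^\top\Theta\bar y\ge1-o(1)$ and $\bar x^\top\Theta z_2\le-1+o(1)$, and the gap is at least $2/3-o(1)$. Averaging over the random game completes the proof.
\end{proof}

\section{Conclusions}

Best responses suffice for horizon-independent regret in every polyhedral game. They do not suffice for the regret of kernelized dynamics: the dependence on the strategy sets grows from $k$ to $\sqrt{dk}$, and this is tight up to a factor $d^\eps$. Any general method that improves on it must use more about the polytope than linear optimization.

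Three questions remain open. For two-player zero-sum games, we only know that the exponent of $d$ lies between $1/14$ and $1/2$. We have not determined the optimal dependence on the number of players. Finally, our hard polytopes are random and are given by oracles. It would be interesting to prove a similar separation, under a complexity assumption, for an explicit family with a polynomial-time best response.

\appendix
\section{Proofs}\label{app}

\subsection{Rounding and Sampling}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $d$ denote the dimension of $\Omega$, which can only improve the bound. Two oracle calls maximize a linear function over $V-V$. With $O(d^2\log d)$ such calls, the algorithm of \citet{AK08} finds a \emph{$2$-barycentric spanner}. This is a basis $w_1,\dots,w_d\in V-V$ in which every element of $V-V$ has coefficients in $[-2,2]$.

Start from $C=C_0=\frac1d\sum_jw_jw_j^\top$, and use the following randomized form of the iteration of \citet{K96}. Draw $Z\sim\cN(0,C^{-1})$ and let $w=\BR(Z)-\BR(-Z)$. If $w^\top C^{-1}w>4d$, replace $C$ by $(1-\frac1{2d})C+\frac1{2d}ww^\top$. Stop after $O(\log(2d/\beta))$ consecutive draws without an update.

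The matrix $C$ is always a convex combination of matrices $ww^\top$ with $w\in V-V$. This gives $g^\top Cg\le\|g\|^2$. It also gives $\mathrm{tr}(C_0^{-1}C)\le4d^2$, and hence $\det C\le(4d)^d\det C_0$. Each update multiplies $\det C$ by at least $(1-\frac1{2d})^{d-1}(\frac12+2)\ge\frac54$. So there are $O(d\log(2d))$ updates. By a union bound, with probability at least $1-\beta$ the final matrix is one for which a draw causes an update with probability at most $1/4$.

Let $a=\sqrt{8d\ln(4|V|^2)}\le R$. With probability at least $3/4$, every $w\in V-V$ with $w^\top C^{-1}w\le4d$ has $\ip Zw\le a$. Since $\|Z\|=\ip Z{\BR(Z)-\BR(-Z)}$, the median of $\|Z\|$ is at most $a$.

View $\|Z\|$ as a norm of a standard Gaussian vector, with Lipschitz constant $\lambda$. It dominates the absolute value of an $\cN(0,\lambda^2)$ variable, so $\lambda\le\frac32a$. By Gaussian concentration, it exceeds its median by $s$ with probability at most $\frac12e^{-s^2/(2\lambda^2)}$. Thus $\E\|Z\|\le a+0.63\lambda\le2a$, and $\E\,h(Z)=\frac12\E\|Z\|\le R$.
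\end{proof}

For the sampling steps in Section~\ref{sec:upper}, note that $\|x\|_*$ is at most the $\ell_1$ norm of the coefficients of $x$ in the spanner basis. Each vector $\BR(p+Z)-\nabla\Phi(p)$ has coefficients in $[-2,2]$. By Hoeffding's inequality, an average of $O(d^2t^4\log(2mdt/\beta))$ samples is within $t^{-2}/4$ of $\nabla\Phi(p)$, except with probability $\beta/(12mt^2)$. Three such averages per round give $x^t$ and an estimate of $\gamma^t$ with error at most $t^{-2}/2$. Adding $t^{-2}/2$ to this estimate and truncating at $\eta/2$ gives $\tilde\gamma^t$. The failure probabilities sum to at most $\beta/2$.

\subsection{The Shields}

Call $\theta$ \emph{generic} if $\ip\theta\cdot$ is injective on the cube. Lexicographic tie-breaking amounts to replacing a query by a generic perturbation that depends only on the query. So we may assume that all queries are generic. The restriction of a generic vector to a set of coordinates is generic, and has no zero entry.

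Call a set of $N$ points of $\{\pm1\}^Y$ a \emph{net} if it meets every halfspace of uniform measure at least $e^{b/8}/(2N)$. When $|Y|\le d$, halfspaces cut out at most $2^{(d+1)^2}\le e^{3d^2}$ subsets of the cube, by Sauer's lemma. So $N$ independent uniform points fail to be a net with probability at most $\exp(3d^2-e^{b/8}/2)\le e^{-b}$.

\begin{lemma}\label{lem:shield}
Fix a node of a tree and indices $i<j\le L$. Condition on $Y_i$ and on a shield $\cS_i$ that is a net. For every generic $\theta\in\R^{Y_i}$,
\[
\Pr\Big[\max_{w\in W_j}\ip\theta{w|_{Y_i}}>\max_{c\in\cS_i}\ip\theta c\Big]\le2e^{-3b/8}.
\]
\end{lemma}
\begin{proof}
Write $Y=Y_i$, $\phi(x)=\ln\cosh x$ and
\[
I(x)=x\tanh x-\phi(x)=x^2\int_0^1\frac{s\,ds}{\cosh^2(sx)}.
\]
The integral shows that $x^2/\cosh^2x\le2I(x)$, and that $I(sx)\le s^2I(x)$ for $s\ge1$.

Put $\kappa=(L-i)b-b/4$. Then $0<\kappa\le Lb$ and $2\sqrt\kappa\le b/8$. As $\lambda$ goes from $0$ to $\infty$, the sum $\sum_{e\in Y}I(\lambda\theta_e)$ increases from $0$ to $|Y|\ln2$. This limit exceeds $\kappa$, because $|Y|\ge HP/2$ and $H\ge b$. After rescaling $\theta$, we may therefore assume that $\sum_eI(\theta_e)=\kappa$. Let $F=\sum_{e\in Y}\phi(\theta_e)$.

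\emph{The shield attains a large value.} Consider the measure on $\{\pm1\}^Y$ with density $e^{\ip\theta c-F}$ with respect to the uniform measure. Under it, $\ip\theta c$ has mean $F+\kappa$ and variance $\sum_e\theta_e^2/\cosh^2\theta_e\le2\kappa$. By Chebyshev's inequality, it lies within $b/8$ of its mean with probability at least $1/2$. Hence the halfspace $\{c:\ip\theta c\ge F+\kappa-b/8\}$ has uniform measure at least $\frac12e^{-\kappa-b/8}\ge e^{b/8}/(2|\cS_i|)$. Since $\cS_i$ is a net,
\begin{equation}\label{eq:shield}
\max_{c\in\cS_i}\ip\theta c\ge F+\kappa-b/8 .
\end{equation}

\emph{The later vertices do not.} Condition on $X_{i+1},\dots,X_j$. On $Y$, a point of $W_j$ consists of a vertex $v\in V_j$ on $X_j$ and a vector $(z_{i+1},\dots,z_{j-1},c)$ with $c\in\cS_j$. For each index of $c$, the latter vector is uniform on $Y\setminus X_j$ and independent of $V_j$. The set $V_j$ has at most $e^P$ vertices, and each is uniform. By Jensen's inequality,
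\[
\E\,e^{\max_v\ip\theta v}\le\Big(\E\sum_ve^{\Lambda\ip\theta v}\Big)^{1/\Lambda}\le\exp\Big(\frac P\Lambda+\sum_{e\in X_j}\frac{\phi(\Lambda\theta_e)}\Lambda\Big).
\]
Here $P/\Lambda=b/8$. With $\psi(x)=\phi(\Lambda x)/\Lambda-\phi(x)$, we obtain
\begin{equation}\label{eq:mgf}
\E\Big[e^{\max_{w\in W_j}\ip\theta{w|_Y}}\ \Big|\ X_{i+1},\dots,X_j\Big]\le|\cS_j|\exp\Big(F+\frac b8+\sum_{e\in X_j}\psi(\theta_e)\Big).
\end{equation}

We have $\psi(x)=\int_1^\Lambda I(sx)s^{-2}\,ds$, so $0\le\psi(x)\le\Lambda I(x)$. Also $\psi\le\ln2$, because $|x|-\ln2\le\phi(x)\le|x|$. Thus $e^\psi-1\le2\psi\le2\Lambda I$.

The set $X_j$ is a uniform subset of $Y$ of density $p\le2/P$. It contains any given set of $s$ coordinates with probability at most $p^s$. Expanding the product $\prod_{e\in X_j}(1+(e^{\psi(\theta_e)}-1))$ gives
\[
\E\exp\sum_{e\in X_j}\psi(\theta_e)\le\prod_{e\in Y}\big(1+2p\Lambda I(\theta_e)\big)\le e^{2p\Lambda\kappa}\le e^{b/8}.
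\]
Finally, $|\cS_j|\le2e^{\kappa-3b/4}$. So the average of \eqref{eq:mgf} over the coordinate sets is at most $2e^{F+\kappa-b/2}$. Markov's inequality and \eqref{eq:shield} give the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
(a) Each tree and each top shield has at most $e^{2P}$ points, so $|V|\le qe^{2qP}\le e^{3qP}$. The measurability statements and part (d) follow directly from the order in which $\cF_t$ reveals the independent choices of the construction.

(b) A vertex agrees with $z$ on every leaf up to its level. On a later leaf $s$, it agrees with a point of some shield, and this point is independent of the signs of $u_s$. There are at most $2de^{2P}$ shield points and at most $d$ leaves. By Hoeffding's inequality, each pair violates the bound with probability at most $2e^{-H\delta^2/2}=2e^{-5P}$. A union bound gives the claim.

(c) Let leaf $t$ lie in tree $i$, and condition on $\cF_t$ and $\theta$. We first consider a later tree $j>i$. The set $\{v:\ip\theta v>\max_{c\in\cS_j^*}\ip\theta c\}$, taken on the coordinates of that tree, is a halfspace that misses $\cS_j^*$. If $\cS_j^*$ is a net, this halfspace has measure at most $e^{-P-7b/8}$. It therefore contains a vertex of $V_j$ with probability at most $e^{-7b/8}$.

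Suppose that this happens for no $j>i$. Then every vertex that selects a later tree is matched or beaten by one that uses $z_i$ in tree $i$ and the best top-shield point in each later tree. So the best response selects a tree of index at most $i$. If the index is smaller than $i$, its level is below $t$. If the index is $i$, then by the product structure its restriction to tree $i$ maximizes $\theta$ over $V_i$.

We continue down the path to leaf $t$. Consider a node where the path goes to child $i$. Every point of $W_j$ with $j>i$ equals $(z_1,\dots,z_i)$ outside $Y_i$, and $W_i$ contains $\{(z_1,\dots,z_i)\}\times\cS_i$. So $W_j$ can beat $W_i$ only if the event in Lemma~\ref{lem:shield} occurs. Given $Y_i$, the later children and shields of this node are independent of $\cF_t$ and $\theta$. The lemma therefore applies whenever $\cS_i$ is a net. If none of these events occurs, the maximizer at this node either selects an earlier child, or restricts to the maximizer over $V_i$.

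It follows that $\BR(\theta)\in V^{(t)}$ unless one of the shields above is not a net or one of the listed events occurs. The total probability of these exceptions is at most
\[
q\big(e^{-b}+e^{-7b/8}\big)+D\big(e^{-b}+2Le^{-3b/8}\big)\le e^{-b/4},
\]
because $q,D\le d\le e^L$ and $b=256L$.
\end{proof}

\end{document}
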